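# ON THE DUALIZING COMPLEX OF WEIL-ÉTALE COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a totally imaginary number field, Chiu constructed a complex $R\mathbb G_m$ of étale sheaves whose cohomology is $\mathbb Z$-dual to Lichtenbaum's truncated Weil-étale cohomology of the constant sheaf $\mathbb Z$. He conjectured that this duality extends to other coefficients, and that the complex has an analogue in higher dimension. We prove the first conjecture for every number field and every $\mathbb Z$-constructible sheaf. We then construct the analogue, unconditionally, on every separated scheme of finite type over $\mathbb Z$. Finite generation of the resulting theory is equivalent to Lichtenbaum's finiteness conjecture for étale motivic cohomology in the weight of zero-cycles.

**Contents.** 1. Introduction. 2. Preliminary. 3. The Weil-Étale Cohomology of Constructible Sheaves. 4. The Complex $R\mathbb G_m$. 5. The Construction of $R\mathbb Z^c$.

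## 1. Introduction

Let $F$ be a number field, $X=\operatorname{Spec}\mathcal O_F$, and $\overline X$ its Artin-Verdier compactification. Lichtenbaum [18] used Weil groups to define a cohomology theory $R\Gamma(\overline X_W,-)$ whose groups in degrees at most 3 determine the leading term of $\zeta_F$ at $0$ up to sign. Flach [8] showed that the higher groups need not be finitely generated, so the object of interest is the truncation $\tau^{\le3}$.

Let $\mathscr X$ be the étale sheaf associated to the groups $X_S$ occurring in Tate sequences. For totally imaginary $F$, Chiu [4] defined a complex by an exact triangle
$$\mathbb G_m\to R\mathbb G_m\to\mathscr X[-1]\to \tag{1}$$
and proved that $R\Gamma(U_{\text{ét}},R\mathbb G_m)\simeq \operatorname{RHom}(\tau^{\le3}R\Gamma_c(U_W,\mathbb Z),\mathbb Z)[-2]$ for $U$ étale over $X$ ([4], Thm. 5.3). He made two conjectures:

a) this duality holds for a suitable class of étale sheaves in place of $\mathbb Z$;

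b) in higher dimension, the motivic complex has an extension like (1) whose cohomology is $\mathbb Z$-dual to a Weil-étale cohomology theory.

Much of the later work defines Weil-étale complexes directly from Artin-Verdier duality. B. Morin [22] and Flach-Morin [10] do so for regular proper schemes, and Beshenov [3] for general schemes in negative weights. These constructions assume finite generation of motivic cohomology and take place on global sections. Tran [26] and A. Morin [20] treat $\mathbb Z$-constructible sheaves on number rings in a similar way. For curves over finite fields, the analogue of a) is a theorem of Geisser [15]. Recently Clausen [6] refined the Weil group to an object which needs no truncation and satisfies Poitou-Tate duality. To our knowledge, these works do not settle a) or b).

In sections 3 and 4 we prove a), with no restriction on the infinite places.

**Theorem A.** *Let $F$ be any number field, $U\to\overline X$ étale, and $\mathscr F$ a $\mathbb Z$-constructible sheaf on $U$. There is a perfect pairing of perfect complexes, natural in $\mathscr F$,*
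$$\operatorname{RHom}_U(\mathscr F,R\mathbb G_m)\otimes^L\tau^{\le3}R\Gamma_c(U_W,\mathscr F)\to\mathbb Z[-2].$$

Here $R\Gamma_c(U_W,-)$ is Lichtenbaum's cohomology, and $R\mathbb G_m$ (Def. 4.1) is Chiu's complex when $F$ is totally imaginary.

In section 5 we prove a precise form of b). Let $Y$ be separated of finite type over $\mathbb Z$, and let $\mathbb Z^c$ be Bloch's complex of zero-cycles on $Y_{\text{ét}}$. If $Y$ is regular of pure dimension $e$, then $\mathbb Z^c=\mathbb Z(e)[2e]$. We write $R\Gamma_c(Y_h,-)$ for $h$-cohomology with compact support (section 5.1). For finite coefficients it is the usual étale cohomology with compact support. For a regular connected projective scheme $Z$ of dimension $e$, Lichtenbaum's finiteness conjecture in weight $e$ (cf. [10]) reads:

$\mathbf L(Z)$: *the group $H^i(Z_{\text{ét}},\mathbb Z(e))$ is finitely generated for $i\le 2e+1$ and zero for $i\ll0$.*

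**Theorem B.** *For every $Y$ there is an exact triangle in $D(Y_{\text{ét}})$*
$$\mathbb Z^c\to R\mathbb Z^c\to\mathscr X_Y\to,$$
*with $\mathscr X_Y$ as in Def. 5.2, such that the complexes*
$$R\Gamma_{W,c}(Y,\mathscr F):=\operatorname{RHom}\big(\operatorname{RHom}_Y(\mathscr F,R\mathbb Z^c),\mathbb Z\big)[-1],$$
*for $\mathbb Z$-constructible $\mathscr F$, have the following properties.*

(a) *If $Y=X$, then $R\mathbb Z^c\simeq R\mathbb G_m[1]$. Hence $R\Gamma_{W,c}$ is Lichtenbaum's truncated cohomology in this case.*

(b) *There is a natural map $R\Gamma_c(Y_h,\mathscr F)\to R\Gamma_{W,c}(Y,\mathscr F)$ which is a quasi-isomorphism modulo every $n\ge1$.*

(c) *If $\operatorname{RHom}_Y(\mathscr F,R\mathbb Z^c)$ is perfect, this map has cone $\operatorname{RHom}(\operatorname{RHom}_Y(\mathscr F,\mathbb Z^c),\mathbb Q)[-1]$, and the connecting homomorphisms lift those given by Artin-Verdier duality.*

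(d) *The complex $\operatorname{RHom}_Y(\mathscr F,R\mathbb Z^c)$ is perfect for all $Y$ of dimension $\le d$ and all $\mathscr F$ if and only if $\mathbf L(Z)$ holds for all $Z$ of dimension $\le d$.*

Property (c) is the compactly supported form of the triangle used as a definition in [22] and [10]. The existence of $R\mathbb Z^c$ requires no conjecture. We do not prove $\mathbf L(Z)$, which is known in dimension $\le1$, and (d) shows that it is exactly what finite generation requires.

Several ideas come from earlier work. The two-term complexes of section 3 are those underlying the Tate sequences of Ritter and Weiss [24]. Discarding the higher homology of the Weil group is a linear counterpart of Clausen's construction [6]. Prop. 4.1 adapts Chiu's computation of an Ext group. The use of weights in section 5.2 is in the spirit of Berkovich [2] and Flach-Morin [9].

## 2. Preliminary

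**Notation.**

- For a complex $E$, put $E^\vee=\operatorname{RHom}(E,\mathbb Z)$, $E^*=\operatorname{RHom}(E,\mathbb Q)$ and $E_{\mathbb Q}=E\otimes\mathbb Q$. Fibres, fibre products and reductions modulo $n$ are derived.
- $\mathbb A_f=\widehat{\mathbb Z}\otimes\mathbb Q$.
- *Constructible* means $\mathbb Z$-constructible. Étale maps are separated and of finite type. For an étale map $p$ with source $V$, put $\mathbb Z_V=p_!\mathbb Z$.
- $J_L$ and $C_L$ are the idèle group and idèle class group of a number field $L$.
- If $V\to\overline X$ is connected étale with function field $L$, then $S_V$ is the set of places of $L$ outside $V$, and $X_{S_V}=\ker(\mathbb Z[S_V]\to\mathbb Z)$. These groups form a presheaf under $u\mapsto\sum_{u'|u}[L'_{u'}:L_u]u'$, and $\mathscr X$ is the associated sheaf.
- $\mathbb G_m(V)$, $\operatorname{Div}(V)$ and $\operatorname{Pic}(V)$ refer to the scheme underlying $V$.

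### 2.1. Representable Functors.

Let $Y$ be $\overline X$ or a scheme of finite type over $\mathbb Z$. Let $\mathcal A$ be the abelian category of constructible sheaves on $Y$. Each of them is a quotient of a finite sum of sheaves $\mathbb Z_V$. Let $\widehat{\mathcal A}$ be the category of additive contravariant functors from $\mathcal A$ to abelian groups.

We compute with Godement and standard resolutions, so that our complexes are complexes of additive functors of $\mathscr F$. A *natural* map is a morphism in the derived category of such functors. In particular, a natural isomorphism is an isomorphism in $D(\mathbb Z[G])$ whenever a group $G$ acts on $\mathscr F$. A complex of functors is *exact* if it sends each short exact sequence to a double complex with acyclic total complex.

The Yoneda functor $y:Sh(Y)\to\widehat{\mathcal A}$ has an exact left adjoint $a$. It sends $T$ to the sheaf associated to $V\mapsto T(\mathbb Z_V)$. The next lemma is a form of Verdier's argument for the existence of dualizing complexes.

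**Lemma 2.1.** *The functor $Ry:D(Y)\to D(\widehat{\mathcal A})$ is fully faithful. If $T\in D^+(\widehat{\mathcal A})$ is exact, then $T\simeq\operatorname{RHom}_Y(-,aT)$.*

*Proof.* The first claim holds because $a\circ Ry=\mathrm{id}$. The cone $T'$ of $T\to Ry(aT)$ is exact and bounded below, and $aT'=0$. So every class in $H^iT'(\mathscr F)$ dies under some epimorphism $\mathscr F'\to\mathscr F$. If $i$ is minimal with $H^iT'\neq0$, exactness makes $H^iT'(\mathscr F)\to H^iT'(\mathscr F')$ injective, a contradiction. □

### 2.2. Lichtenbaum's Cohomology.

For each place $v$ of $F$, fix an extension to $\overline F$ and a Weil map $W_{F_v}\to W_F$. Let $W_{k(v)}$ be $\mathbb Z$ for finite $v$ and $\mathbb R$ for infinite $v$. Let $K/F$ be finite Galois, and let $S$ be a finite set of places containing the infinite and ramified ones. Then $W_{K/F,S}$ is the quotient of the relative Weil group $W_{K/F}$ by the unit idèles outside $S$. Let $\widetilde W_v$ be the image of $W_{F_v}$ in it.

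Lichtenbaum's topos $\mathfrak F_{K/F,S}$ is glued from the classifying topoi of $W_{K/F,S}$ and of the $W_{k(v)}$, along those of the $\widetilde W_v$ ([21]; [4], Def. 3.3). A constructible sheaf $\mathscr F$ on $\overline X$ is given by its generic stalk $M$, its stalks $M_v$, and equivariant maps $M_v\to M$, almost all bijective. For large $(K,S)$ it therefore defines an object of $\mathfrak F_{K/F,S}$. By definition,
$$R\Gamma(\overline X_W,\mathscr F)=\varinjlim_{K,S} R\Gamma(\mathfrak F_{K/F,S},\mathscr F).$$

**Lemma 2.2.** *The complex $R\Gamma(\mathfrak F_{K/F,S},\mathscr F)$ is the fibre of*
$$R\Gamma(W_{K/F,S},M)\oplus\prod_vR\Gamma(W_{k(v)},M_v)\to\prod_vR\Gamma(\widetilde W_v,M).\tag{2}$$

*Proof.* Let $j$ and $i_v$ be the embeddings of the generic and closed points, and let $I$ be injective. The map $I\to j_*j^*I$ is split surjective with kernel $\prod i_{v*}i_v^!I$. The functor $i_v^*j_*$ is restriction to $\widetilde W_v$ followed by direct image to $W_{k(v)}$, and both preserve injectives. So all components of $I$ are injective, and the map (2) for $I$ is a surjection in degree 0 with kernel $\Gamma(I)$. Apply this to an injective resolution. □

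For étale $p:U\to\overline X$, put $R\Gamma_c(U_W,\mathscr F)=R\Gamma(\overline X_W,p_!\mathscr F)$. For open $U$ this is [4], Def. 3.5. By (2) and Shapiro's lemma, it can also be computed over the function field of $U$, as in [4].

We use two facts about cohomology with discrete coefficients (cf. [8]). For a Lie group it is the singular cohomology of the classifying space. For the groups in (2) it is the colimit of the cohomology of their Lie quotients. The second fact follows from the continuity of sheaf cohomology on compact spaces, since these groups are extensions of $\mathbb R$ or $\mathbb Z$ by compact groups.

## 3. The Weil-Étale Cohomology of Constructible Sheaves

### 3.1. The Truncation.

A *level* is a pair $\lambda=(K,\mathcal U)$ as follows. The field $K$ is a totally imaginary finite Galois extension of $F$. The group $\mathcal U=\prod_{w\nmid\infty}\mathcal U_w$ is a Galois-stable open subgroup of $\prod\mathcal O_w^\times$, and each $\mathcal U_w$ is cohomologically trivial for the decomposition group. Put $\mathcal U_w=1$ for infinite $w$.

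At unramified places one may take $\mathcal U_w=\mathcal O_w^\times$. At every finite place, exponentials of small free lattices give arbitrarily small choices. The levels form a directed set under the relations $K\subset K'$, $N_{K'/K}\mathcal U'\subset\mathcal U$.

A level gives extensions of Lie groups $1\to A\to\Pi\to G\to1$ of three kinds. Here $w$ is the chosen place above $v$ and $f_w$ is its residue degree.

| kind | $A$ | $\Pi$ | $G$ |
|---|---|---|---|
| global | $C_K/\mathcal U$ | $W_{K/F}/\mathcal U$ | $\operatorname{Gal}(K/F)$ |
| local at $v$ | $K_w^\times/\mathcal U_w$ | $W_{K_w/F_v}/\mathcal U_w$ | $\operatorname{Gal}(K_w/F_v)$ |
| residual at $v\nmid\infty$ | $f_w\mathbb Z$ | $\mathbb Z$ | $\mathbb Z/f_w$ |

For infinite $v$ the residual groups are taken to be trivial, which is harmless because $\mathbb R$ is contractible. For almost all $v$ the local and residual extensions coincide.

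Let $B(\Pi)$ be the $A$-coinvariants of the standard resolution of the abstract group $\Pi$. Put $P=P(\Pi)=\tau_{\le1}B(\Pi)$, in homological numbering. This complex of $G$-modules has $H_0=\mathbb Z$ and $H_1=A$.

The group $\Pi_n$ of singular $n$-simplices of $\Pi$ is an extension of $G$ by $A_n$. Put $\mathbf B=\operatorname{Tot}B(\Pi_\bullet)$ and $\mathbf P=\operatorname{Tot}P(\Pi_\bullet)$. There are maps $\mathbf B\to\mathbf P\leftarrow P$.

Let $E$ be one of these three constructions, and mark the local and residual versions by subscripts. If $\lambda$ is so large that the groups $A$ act trivially on the stalks of $\mathscr F$, let $T_\lambda(E,\mathscr F)$ be the fibre of
$$\operatorname{RHom}_G(E,M)\oplus\prod_v\operatorname{RHom}_{G_{\mathrm{res},v}}(E_{\mathrm{res},v},M_v)\to\prod_v\operatorname{RHom}_{G_v}(E_v,M).$$
The complex $\operatorname{RHom}_G(\mathbf B,M)$ computes the cohomology of the classifying space of $\Pi$. Hence section 2.2 gives
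$$R\Gamma(\overline X_W,\mathscr F)\simeq\varinjlim_\lambda T_\lambda(\mathbf B,\mathscr F).\tag{3}$$

**Lemma 3.1.** *The map $T_\lambda(\mathbf P,\mathscr F)\to T_\lambda(P,\mathscr F)$ is a quasi-isomorphism, and both complexes are concentrated in degrees $0$ to $3$.*

*Proof.* The exponential identifies $A_n/A$ with $(\operatorname{Lie}A)_n/\operatorname{Lie}A$. So the cone of $P\to\mathbf P$ is $(\operatorname{Lie}A)[2]$. The global Lie algebra $K\otimes\mathbb R$ is the sum of the modules induced from the local ones. Shapiro's lemma now gives the first claim.

The class of $P$ in $H^2(G,A)$ is, up to sign, the image of the fundamental class. By Tate's theorem and the choice of $\mathcal U$, the complex $P$ is cohomologically trivial. Hence so is $\mathbf P$.

The homology groups of $\mathbf P$ are $\mathbb Z,\pi_0A,\pi_1A$ in degrees $0,1,2$. They are finitely generated, and the last is torsion free. Truncate a resolution of $\mathbf P$ by finitely generated free $\mathbb Z[G]$-modules in degree 2. The last term is $\mathbb Z$-free and cohomologically trivial, hence projective. So each $\operatorname{RHom}$ in $T_\lambda(\mathbf P,\mathscr F)$ lies in degrees 0 to 2. □

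**Theorem 3.1.** *There is a natural isomorphism*
$$\mathcal W(\mathscr F):=\tau^{\le3}R\Gamma(\overline X_W,\mathscr F)\simeq\varinjlim_\lambda T_\lambda(P,\mathscr F).$$
*In particular, $\mathcal W$ is exact.*

*Proof.* Let $\mathbf Q$ be the fibre of $\mathbf B\to\mathbf P$. Its homology groups are functors of the Lie group $A$, and they vanish in degrees $\le1$. If $A\cong\mathbb Z$, they all vanish.

If $A$ is connected, its classifying space is a $K(\pi_1A,2)$. Thus $H_3\mathbf B=0$, and $H_2\mathbf B\to H_2\mathbf P$ is a surjection between isomorphic finitely generated groups. So $H_q\mathbf Q=0$ for $q\le3$.

The transition maps on the groups $A$ are norms. By class field theory, for $\lambda'$ large compared with $\lambda$, the global transition map lands in the identity component of $A$. Likewise, for a fixed finite $v$, the local one lands in the infinite cyclic subgroup generated by a uniformizer. For infinite $v$ the group $A=\mathbb C^\times$ is connected. In all cases the system $(H_q\mathbf Q)_\lambda$ is therefore pro-zero for $q\le3$.

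The spectral sequence with terms $\operatorname{Ext}^p_G(H_q\mathbf Q,M)$ shows that $\varinjlim\operatorname{RHom}_G(\mathbf Q,M)$ lies in degrees $\ge4$, globally and for each $v$. At a given level, the residual $\mathbf Q$ and almost all local $\mathbf Q$ are acyclic. So the products in $T_\lambda(\mathbf Q,\mathscr F)$ can be replaced by sums, and $\varinjlim T_\lambda(\mathbf Q,\mathscr F)$ lies in degrees $\ge4$. Conclude by (3) and Lemma 3.1. □

### 3.2. The Computation of the Dual Complex.

**Proposition 3.1.** *The complex $\mathcal W(\mathscr F)$ is perfect for every constructible $\mathscr F$. For connected étale $V\to\overline X$, put $D(V)=\mathcal W(\mathbb Z_V)^\vee[-2]$. Then, naturally in $V$,*
$$H^0D(V)=\mathbb G_m(V),\qquad 0\to\operatorname{Pic}(V)\to H^1D(V)\to X_{S_V}\to0.$$
*The other cohomology groups vanish, except that $H^2D(V)=\mathbb Z$ when $S_V=\emptyset$.*

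*Proof.* Let $L\subset K$ be the function field of $V$ and $H=\operatorname{Gal}(K/L)$. The stalks of $\mathbb Z_V$ are permutation modules, with $M=\mathbb Z[G/H]$. So $T_\lambda(P,\mathbb Z_V)=E^\vee$, where $E$ is the cone of
$$\bigoplus_vM^\vee\otimes^L_{G_v}P_v\to M^\vee\otimes^L_GP\ \oplus\ \bigoplus_vM_v^\vee\otimes^L_{G_{\mathrm{res},v}}P_{\mathrm{res},v}.\tag{4}$$

Cohomological triviality gives $\mathbb Z\otimes_H^LP\simeq R\Gamma(H,P)$, so this complex has homology only in degrees 0 and 1. In those degrees it computes the homology of the abstract group $W_{K/L}/\mathcal U$. This homology is $\mathbb Z$ in degree 0 and $C_L/N_{K/L}\mathcal U=C_L/\mathcal U^H$ in degree 1 ([1], chapter on Weil groups). The same argument applies to the other terms of (4), with one summand for each place $u$ of $L$, respectively each $u\in V$.

Thus (4) induces on $H_1$ and $H_0$ the maps
$$J_L/\mathcal U^H\to C_L/\mathcal U^H\oplus\operatorname{Div}(V),\qquad \bigoplus_u\mathbb Z\to\mathbb Z\oplus\bigoplus_{u\in V}\mathbb Z.$$
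The first is given by the projection and the valuations, and the second by the sum and the projection.

The map $J_L/\mathcal U^H\to C_L/\mathcal U^H$ is surjective with kernel $L^\times$. So the first map has kernel $\mathbb G_m(V)$ and cokernel $\operatorname{Pic}(V)$. The second has kernel $X_{S_V}$. Its cokernel is $\mathbb Z$ if $S_V=\emptyset$ and zero otherwise. This computes the homology of $E$, which is finitely generated.

A change of level induces the projections on the groups above. The transition maps are therefore quasi-isomorphisms on $E$, and $D(V)\simeq E[-2]$. A morphism $V'\to V$ acts on (4) by transfers. On $H_1$ these are the inclusions of idèles and idèle classes [1], and on $H_0$ they multiply by the degrees. This proves naturality.

Finally, write any $\mathscr F$ as a quotient of a finite sum of sheaves $\mathbb Z_V$. Exactness of $\mathcal W$ and descending induction on $i$ show that $H^i\mathcal W(\mathscr F)$ is finitely generated for all $\mathscr F$. □

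## 4. The Complex $R\mathbb G_m$

### 4.1. The Definition.

Put $\Lambda_u=\mathbb Q$, $\frac12\mathbb Z$ or $\mathbb Z$ according as $u$ is finite, real or complex. Let $\mathscr Y$ be the sheaf $V\mapsto\bigoplus_{u\in S_V}\Lambda_u$, with the same transition maps as $X_{S_V}$. There is an exact sequence
$$0\to\mathscr X\to\mathscr Y\xrightarrow{\Sigma}\mathbb Q\to0,\qquad\Sigma(a)=[L:F]^{-1}\textstyle\sum_u a_u.\tag{5}$$
Indeed, by weak approximation, every point of $V$ has an étale neighbourhood whose local degrees above $S_V$ clear the denominators of a given section. Also $\Sigma$ is surjective on $V$ as soon as $S_V$ contains a finite place.

Write $\mathscr Y=\bigoplus_v\mathscr Y_v$ according to the place $v$ of $F$ below $u$. Let $F^v\subset\overline F$ be the decomposition field, and $g_v:\operatorname{Spec}F^v\to X$. Divide each $a_u$ by $[L_u:F_v]$. On $X$, this identifies $\mathscr Y_v$ with $g_{v*}\Lambda_v$ if $v$ is infinite, and with the kernel of $g_{v*}\mathbb Q\twoheadrightarrow i_{v*}\mathbb Q$ if $v$ is finite.

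For finite $v$ it follows that $i_v^!\mathscr X=0$ and $H^1_v(X,\mathscr X)=\mathbb Q$. A class $\gamma\in\operatorname{Ext}^2(\mathscr X,\mathbb G_m)$, on $X$ or on $\overline X$, thus gives a map
$$\kappa_v:\mathbb Q=H^1_v(X,\mathscr X)\to H^3_v(X,\mathbb G_m)=\mathbb Q/\mathbb Z.$$
It also gives maps $\partial:\mathscr X(V)\to\operatorname{Br}(V)$ for open $V\subset X$. We fix the sign so that $\operatorname{inv}_v\partial(a)=\kappa_v(a_v)$ when $v\notin V$.

Take $V=X-\{v,v'\}$ and $a=x(v-v')$ with $x\in\mathbb Q$. The real invariants of $\partial(a)$ vanish, because they are additive in $x$ and killed by 2. Reciprocity then shows that $\kappa=\kappa_v$ does not depend on $v$, and that
$$\partial(x(v-v'))=0\iff\kappa(x)=0.\tag{6}$$

**Proposition 4.1.** *On $X$ and on $\overline X$, the class $\gamma$ is determined by $\kappa$.*

*Proof.* For $\phi:X\to\overline X$ we have $R^1\phi_*\mathbb G_m=0$ by Hilbert 90. So restriction to $X$ is injective on $\operatorname{Ext}^2(\mathscr X,\mathbb G_m)$, and we work on $X$. We first show that $\operatorname{Ext}^2(\mathscr Y,\mathbb G_m)=0$.

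The sheaf $g_{v*}\Lambda_v$ is a sequential colimit of sheaves $\pi_*\mathbb Z$, with $\pi:\operatorname{Spec}\mathcal O_L\to X$ and $L\subset F^v$ finite over $F$. The norm theorem ([19], II.3.9) gives $\operatorname{Ext}^i(\pi_*\mathbb Z,\mathbb G_m)=H^i(\mathcal O_L,\mathbb G_m)$. Class groups are finite, so there is no $\varprojlim^1$ term, and
$$\operatorname{Ext}^2(g_{v*}\Lambda_v,\mathbb G_m)=\varprojlim\operatorname{Br}(\mathcal O_L).$$
An element of $\operatorname{Br}(\mathcal O_L)$ is a family of real invariants with sum zero.

If $v$ is finite, the transition maps include multiplication by 2, so the limit is zero. If $v$ is infinite, the transition maps are corestrictions. By weak approximation, $L$ has a finite extension inside $F^v$ all of whose real places lie over the chosen place of $L$. Corestriction from that extension is zero, so the limit again vanishes.

For finite $v$ we also need $\operatorname{Ext}^3(i_{v*}\mathbb Q,\mathbb G_m)\to\operatorname{Ext}^3(g_{v*}\mathbb Q,\mathbb G_m)$ to be injective. Its composite with restriction along $\mathbb Q\to g_{v*}\mathbb Q$ is
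$$\operatorname{Hom}(\mathbb Q,H^3_v(X,\mathbb G_m))\to\operatorname{Hom}(\mathbb Q,H^3(X,\mathbb G_m)).$$
This is injective, since the kernel $\operatorname{Br}(X-v)/\operatorname{Br}(X)$ of $H^3_v\to H^3$ is finite. Hence $\operatorname{Ext}^2(\mathscr Y,\mathbb G_m)=0$.

By (5), $\gamma$ is determined by its image in $\operatorname{Ext}^3(\mathbb Q,\mathbb G_m)=\operatorname{Hom}(\mathbb Q,H^3(X,\mathbb G_m))$. This image is the composite $\mathbb Q\to H^1(X,\mathscr X)\xrightarrow{\gamma}H^3(X,\mathbb G_m)$. For finite $v$, the classes coming from $\mathbb Q$ vanish on $X-v$, so they come from $H^1_v(X,\mathscr X)$. Hence $\kappa=0$ implies $\gamma=0$. □

**Definition 4.1.** $R\mathbb G_m$ is the extension (1) on $\overline X$ for which $\kappa$ is the projection $\mathbb Q\to\mathbb Q/\mathbb Z$.

Its existence is proved below. For totally imaginary $F$ it is Chiu's complex, by [4], Lemma 5.4(a).

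### 4.2. The Duality Theorem.

**Theorem 4.1.** *The complex $R\mathbb G_m$ exists, and $\operatorname{RHom}_{\overline X}(\mathscr F,R\mathbb G_m)\simeq\mathcal W(\mathscr F)^\vee[-2]$ naturally in the constructible sheaf $\mathscr F$.*

*Proof.* By Theorem 3.1 and Lemma 2.1, the functor $\mathcal W^\vee[-2]$ is represented by a complex $\mathcal D$. By Prop. 3.1, its only cohomology sheaves are $\mathbb G_m$ in degree 0 and $\mathscr X$ in degree 1. So $\mathcal D$ is an extension of the form (1), and it remains to compute its invariant $\kappa$.

Let $v$ be finite, and let $N$ be a finitely generated module over the Galois group $G_{k(v)}$. By (2), $\mathcal W(i_{v*}N)=R\Gamma(W_{k(v)},N)$. Hence $Ri_v^!\mathcal D$ represents
$$N\mapsto R\Gamma(W_{k(v)},N)^\vee[-2]\simeq\operatorname{RHom}_{W_{k(v)}}(N,\mathbb Z)[-1].$$
By Lemma 2.1, $Ri_v^!\mathcal D\simeq R\alpha_*\mathbb Z[-1]$, where $\alpha_*$ is the direct image from $W_{k(v)}$-modules to discrete $G_{k(v)}$-modules.

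The complex $R\alpha_*\mathbb Z$ has cohomology $\mathbb Z$ and $\mathbb Q$ in degrees 0 and 1 [13]. Its connecting map $\mathbb Q\to H^2(G_{k(v)},\mathbb Z)$ is, up to sign,
$$H^1(W_{k(v)},\mathbb Q)\to H^1(W_{k(v)},\mathbb Q/\mathbb Z)=H^2(G_{k(v)},\mathbb Z),$$
which is the projection $\mathbb Q\to\mathbb Q/\mathbb Z$.

Now $Ri_v^!\mathbb G_m=\mathbb Z[-1]$, and $Ri_v^!\mathscr X[-1]$ lies in degrees $\ge2$. So applying $Ri_v^!$ to the extension defining $\mathcal D$ gives the truncation triangle of $R\alpha_*\mathbb Z[-1]$. The identifications of its two cohomology groups are unique up to $\operatorname{Aut}(\mathbb Z)$ and $\operatorname{Aut}(\mathbb Q)$. Therefore $\kappa(x)=cx\bmod\mathbb Z$ for some $c\in\mathbb Q^\times$.

The kernel of $\partial$ on $\mathscr X(V)$ is the image of $H^1(V,\mathcal D)$, which is $X_{S_V}$ by Prop. 3.1. By (6), $\ker\kappa=\mathbb Z$, so $c=\pm1$. After changing the identification of $H^0(\mathcal D)$ with $\mathbb G_m$ by a sign if necessary, $c=1$. □

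*Proof of Theorem A.* Apply Theorem 4.1 to $p_!\mathscr F$, where $p:U\to\overline X$. The complex $\mathcal W(p_!\mathscr F)$ is perfect by Prop. 3.1. □

**Remark.** (a) By naturality, the duality holds in $D(\mathbb Z[G])$ for every group $G$ acting on $(U,\mathscr F)$ over $\overline X$.

(b) Some finiteness condition on $\mathscr F$ is needed. For $\mathscr F=\bigoplus_{v\nmid\infty}i_{v*}\mathbb Z/2$, formula (2) shows that both factors of the pairing are countably infinite products of finite complexes. They cannot be dual, for reasons of cardinality.

## 5. The Construction of $R\mathbb Z^c$

It suffices to treat proper $f:Y\to\operatorname{Spec}\mathbb Z$. In general we choose a compactification $j$, restrict the complexes along $j$, and apply the functors to $j_!\mathscr F$.

### 5.1. The $h$-Cohomology with Compact Support.

Let $\rho:Y_h\to Y_{\text{ét}}$ be the change of topology. For constructible $\mathscr F$ put
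$$\mathcal G=Rf_*R\rho_*\rho^*\mathscr F,\qquad C=R\Gamma(\operatorname{Spec}\mathbb Z,\mathcal G).$$
We use four facts.

(h1) The map $\mathscr F\to R\rho_*\rho^*\mathscr F$ is an isomorphism modulo $n$ ([25], §10).

(h2) If $Y$ is regular, then $R\rho_*\mathbb Z=\mathbb Z$. Rationally, this is $h$-descent for motivic cohomology of weight zero ([5], §14), together with [16].

(h3) $H^i(C)_{\mathbb Q}=0$ for $i>\dim Y$ ([27], §3.4).

(h4) $\mathcal G$ is unchanged under direct image by a finite morphism.

For (h4), check base change at the points of the $h$-topos. These are spectra of valuation rings with algebraically closed fraction field [12]. The reduced components of a finite scheme over such a ring, and their nonempty reduced intersections, are again of this kind. By Mayer-Vietoris for closed covers, its $h$-cohomology and étale cohomology agree.

Let $x$ be the generic point $\eta$, a prime $p$, or $\infty$. Let $G_\eta=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $G_p$ and $G_\infty$ be decomposition groups. Define complexes $\Phi_x$ of discrete $G_x$-modules, and complexes $C_x$, by
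$$\begin{aligned}
\Phi_\eta&=\mathcal G_{\bar\eta},& C_\eta&=R\Gamma(G_\eta,\Phi_\eta),\\
\Phi_p&=\operatorname{cone}(\mathcal G_{\bar p}\to\mathcal G_{\bar\eta}),& C_p&=\operatorname{cone}\big(R\Gamma(G_{\mathbb F_p},\mathcal G_{\bar p})\to R\Gamma(G_p,\mathcal G_{\bar\eta})\big),\\
\Phi_\infty&=R\Gamma(Y(\mathbb C),\mathscr F),& C_\infty&=R\Gamma(G_\infty,\Phi_\infty).
\end{aligned}$$
Betti cohomology satisfies $h$-descent. This gives a map $\Phi_\eta\to\Phi_\infty$, which is an isomorphism modulo $n$. With acyclic resolutions we have maps $C_x\to\Phi_x^{G_x}$. They are compatible with $C_\eta\to C_v$ and $\Phi_\eta\to\Phi_v$ for every place $v$.

Define $C_c=R\Gamma_c(Y_h,\mathscr F)$ as the fibre of $C\to C_\infty$. Localization gives an exact triangle
$$C_c\to C_\eta\to\bigoplus_vC_v\to.\tag{7}$$
By (h1), proper base change and [19], II.3, the cohomology of $C_c/n$ is finite. It is concentrated in a finite range of degrees independent of $n$.

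Call a connected scheme *good* if it is smooth and projective over a finite field, or if it is projective and flat over some $\mathcal O_L$ with strictly semistable reduction at every prime. The following dévissage is standard (cf. [14]).

**Lemma 5.1.** *Consider a property of pairs $(Y,\mathscr F)$, true for $\mathscr F=0$, such that:*

- *it satisfies two-out-of-three in short exact sequences;*
- *it passes from $\mathscr F'$ to $\mathscr F$ if some composite $\mathscr F\to\mathscr F'\to\mathscr F$ is a nonzero integer;*
- *for $g:U\to Y$ étale over a closed subscheme, its truth for $(Y,g_!\mathbb Z)$ depends only on $U$.*

*If it holds for $(Z,\mathbb Z)$ for all good $Z$ of dimension $\le d$, then it holds whenever the support of $\mathscr F$ has dimension $\le d$.*

*Proof.* Use induction on $d$. We may assume that $\mathscr F$ is the extension by zero of a locally constant sheaf on an integral locally closed $U_0$, and we may shrink $U_0$. By [16], Thms. 4.1 and 8.2, we may then choose a finite étale cover $U\to U_0$ which trivializes $\mathscr F$ and is open in a good scheme. The property holds for $U$ by induction. Restriction and trace make $\mathscr F$ a retract of a sum of copies of $g_!\mathbb Z$, up to a nonzero integer. □

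By (h4) and descent for abstract blow-ups, $\mathcal G(g_!\mathbb Z)$ depends only on $U$. So the lemma and (h2) show that each $(C_x)_{\mathbb Q}$ has finite total dimension, and is zero for almost all $x$.

### 5.2. The Splitting Theorem.

For a complex $E$, put
$$E^\flat=\operatorname{RHom}(E,\widehat{\mathbb Z})_{\mathbb Q},\qquad E^\sharp=\operatorname{RHom}(E,\mathbb A_f),$$
and let $\varepsilon:E^\flat\to E^\sharp$ be the canonical map. It is an isomorphism if the groups $H^iE$ are finitely generated.

**Theorem 5.1.** *The map $\varepsilon:C_c^\flat\to C_c^\sharp$ has a natural section $s$.*

This section will play the role of the fundamental class in section 4. To construct it, we find elements of completed group rings which separate the trivial representation from all other representations that occur.

**Definition 5.1.** Let $G$ be profinite, and let $T=\prod_\ell T_\ell$ be a continuous $G$-module with each $T_\ell$ finitely generated over $\mathbb Z_\ell$. Call $T$ *negligible* if no $T_\ell\otimes\mathbb Q$ has a trivial composition factor, and $T_\ell/\ell$ has none for almost all $\ell$.

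**Lemma 5.2.** *Let $T^1,T^2,\dots$ be negligible. Some element $u$ of the augmentation ideal of $\widehat{\mathbb Z}[[G]]$ acts invertibly on every $T^n\otimes\mathbb Q$.*

*Proof.* Let $I_\ell\subset\mathbb Z_\ell[[G]]$ be the augmentation ideal. Suppose that a representation over $\mathbb F_\ell$ or $\mathbb Q_\ell$ has no trivial composition factor. Then the span of the image of $I_\ell$ contains the identity. Otherwise the algebra generated by $G$ would have a trivial simple module, and every simple module of this algebra occurs in a faithful one.

So the determinant on $T^n_\ell\otimes\mathbb Q$ is a nonzero polynomial on the image of $I_\ell$. Its nonvanishing locus is open and dense in the compact group $I_\ell$.

Let $n(\ell)\le\ell$ be maximal such that $\bigoplus_{n\le n(\ell)}T^n_\ell/\ell$ has no trivial composition factor. Then $n(\ell)\to\infty$. The elements acting invertibly on this sum form a nonempty open subset of $I_\ell$. By Baire's theorem, it contains an element $u_\ell$ acting invertibly on all $T^n_\ell\otimes\mathbb Q$. By Nakayama's lemma, $u=(u_\ell)$ has finite kernel and cokernel on each $T^n$. □

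For a discrete $G$-module $E$ and a $\widehat{\mathbb Z}$-module $N$, the ring $\widehat{\mathbb Z}[[G]]$ acts on $\operatorname{Hom}(E,N)=\varprojlim_H\operatorname{Hom}(E^H,N)$. We resolve $\widehat{\mathbb Z}$ by $\mathbb A_f\to\mathbb Q/\mathbb Z$. Then
$$\Phi_x^\flat\xrightarrow{r_x}C_x^\flat\xrightarrow{\varepsilon}C_x^\sharp$$
are maps of functorial complexes of $\widehat{\mathbb Z}[[G_x]]$-modules. The augmentation ideal acts as zero on the last two. Let $N_x$ be the fibre of $\varepsilon r_x$.

**Lemma 5.3.** *For each $x$, some element $u_x$ of the augmentation ideal acts invertibly on $N_x$ for all $(Y,\mathscr F)$.*

*Proof.* For $x=\infty$, the complex $\Phi_\infty$ is perfect and we take $1-c$, where $c$ is complex conjugation. Now let $x\neq\infty$. There are only countably many good schemes. By Lemmas 5.1 and 5.2, it suffices to show that for $(Z,\mathbb Z)$, with $Z$ good, each $H^iN_x$ is the rationalization of a negligible module. By (h2) we may use étale cohomology.

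Let $Z'$ be smooth and projective over a finite field of characteristic $q$, and let $i+2m>0$. For $\ell\ne q$, the characteristic polynomial of Frobenius on $H^i(\overline{Z'},\mathbb Q_\ell(-m))$ is independent of $\ell$ and nonzero at 1 [7]. The integral cohomology is torsion free for almost all $\ell$ [11]. Therefore
$$\prod_{\ell\neq q}H^i(\overline{Z'},\mathbb Z_\ell(-m))\ \text{ is negligible.}\tag{8}$$
For $m=0$ we may include $\ell=q$, by [17] applied to the slope zero part of crystalline cohomology.

*First case: $x=\eta$ and $Z$ is flat, or $x=p$ and $Z$ lies over $\mathbb F_p$.* Up to a shift, $\Phi_x^\flat$ is the homology of the geometric fibre with coefficients in $\mathbb A_f$, and $\varepsilon r_x$ is the augmentation. The reduced homology in degree 0 is negligible, because $G_x$ permutes the components transitively. The higher homology is negligible by (8). For $x=\eta$, apply (8) at two primes of good reduction.

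*Second case: $x=p$ and $Z$ is semistable over $\mathcal O_L$.* Since $Z$ is normal, $C_p^\sharp=0$. We must show that the cone of specialization, with coefficients in $\widehat{\mathbb Z}$, has negligible cohomology.

For each embedding $\sigma:L\to\overline{\mathbb Q}_p$, let $Z_\sigma$ and $Z_{\bar\sigma}$ be the corresponding geometric generic and special fibres. Specialization factors as
$$R\Gamma(Z\otimes_{\mathbb Z}\overline{\mathbb F}_p)\to\bigoplus_\sigma R\Gamma(Z_{\bar\sigma})\to\bigoplus_\sigma R\Gamma(Z_\sigma).$$
On the cohomology of the first cone, inertia acts through a fixed finite group whose norm element acts as zero. So this cohomology is negligible.

The second cone is the cohomology of vanishing cycles. It suffices to test it on an open subgroup of $G_p$ fixing every $\sigma$. For $\ell\neq p$, the vanishing cycles sheaf of degree 0 is zero. That of degree $m\ge1$ has a finite resolution by constant sheaves, twisted by $-m$, on intersections of components of the special fibre [23]. So (8) applies.

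For $\ell=p$, the representation $V=H^i(Z_\sigma,\mathbb Q_p)$ is semistable. By Wu ([28], Prop. 1.1, Thm. 1.1 and §3.1), specialization maps $H^i(Z_{\bar\sigma},\mathbb Q_p)$ isomorphically onto the inertia invariants $V^I$, and these correspond to the whole slope zero part of $D_{st}(V)$. So $D_{st}(V/V^I)$ has no slope zero part, and $V/V^I$ has no trivial composition factor on any open subgroup.

In the remaining cases $\Phi_x$ and $C_x$ are zero. □

*Proof of Theorem 5.1.* Work with functors to $\mathbb Q[u_x]$-modules. There are no nonzero morphisms, in either direction, between a complex on which $u_x$ is zero and one on which it is invertible. So $\Phi_x^\flat\simeq C_x^\sharp\oplus N_x$, and $r_x$ vanishes on $N_x$. Let $s_x$ be the restriction of $r_x$ to $C_x^\sharp$. Then
$$\varepsilon s_x=1,\qquad r_x=s_x\varepsilon r_x.$$

Let $b_v$ denote the maps dual to $C_\eta\to C_v$. The composite $b_vs_v$ factors through $\Phi_v^\flat\to\Phi_\eta^\flat\xrightarrow{r_\eta}C_\eta^\flat$. Hence
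$$b_vs_v=s_\eta\varepsilon b_vs_v=s_\eta b_v.$$
For each $\mathscr F$ almost all $C_v^\sharp$ vanish, so $(\bigoplus C_v)^\sharp=\bigoplus C_v^\sharp$. By (7), the maps $s_v$ and $s_\eta$ extend to a morphism of exact triangles
$$\begin{array}{ccccc}
\bigoplus_v C_v^\sharp&\to&C_\eta^\sharp&\to&C_c^\sharp\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle s'}\\
(\bigoplus_v C_v)^\flat&\to&C_\eta^\flat&\to&C_c^\flat.
\end{array}$$
Its composite with $\varepsilon$ is the identity on the first two terms. So $\varepsilon s'$ is an isomorphism, and $s=s'(\varepsilon s')^{-1}$ is a section. □

### 5.3. The Definition.

Let $\Delta=\Phi_\infty\otimes^L_{G_\infty}\mathbb Z$. It is bounded above, with finitely generated cohomology groups. Define $\widetilde C_c$ like $C_c$, but with Tate cohomology of $G_\infty$. The norm gives an exact triangle
$$C_c\to\widetilde C_c\to\Delta\to.\tag{9}$$
Since $(\widetilde C_c)_{\mathbb Q}=C_{\mathbb Q}$, we obtain a map $\Delta^\vee\to\Delta^*\to C^*$. Its fibre is exact, and it is bounded below by (h3).

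**Definition 5.2.** $\mathscr X_Y$ is the complex representing the fibre of $\Delta^\vee\to C^*$ (Lemma 2.1).

Put $\mathcal M=\operatorname{RHom}_Y(\mathscr F,\mathbb Z^c)[1]$. Geisser [14] proves that $Ri^!\mathbb Z^c=\mathbb Z^c$ for closed immersions. He also proves that for finite $\mathscr F$ the trace gives perfect pairings
$$\operatorname{Ext}^{2-i}_Y(\mathscr F,\mathbb Z^c)\times H^i(\widetilde C_c)\to\mathbb Q/\mathbb Z.$$
The Beilinson-Lichtenbaum conjecture assumed there is now a theorem of Rost and Voevodsky. Passing to the limit gives a natural map $\mathcal M\to\operatorname{RHom}(\widetilde C_c,\widehat{\mathbb Z})$, which is an isomorphism modulo $n$. It induces a map $t:\mathcal M_{\mathbb Q}\to C_c^\flat$.

**Lemma 5.4.** *We have $\varepsilon t=0$.*

*Proof.* This map factors through $\widetilde C_c^\sharp=C^\sharp$, which is represented by a complex $\mathcal K$. By Lemma 2.1 it suffices to show that $\operatorname{Hom}(\mathbb Z^c[1],\mathcal K)=0$.

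The term of $\mathbb Z^c[1]$ in degree $-i-1$ is a sheaf of cycles of dimension $i$. It is thus a filtered union of constructible sheaves $\mathscr E$ supported in dimension $\le i$. By (h3) and (h4), $\operatorname{RHom}(\mathscr E[i+1],\mathcal K)$ lies in degrees $\ge1$. Derived limits and extensions preserve this bound, so it holds for $\operatorname{RHom}(\mathbb Z^c[1],\mathcal K)$. □

Using $t$ and the restriction of $s$ to $C_c^*$, put
$$\mathcal H=\operatorname{RHom}(C_c,\widehat{\mathbb Z})\times_{C_c^\flat}\big(\mathcal M_{\mathbb Q}\oplus C_c^*\big).\tag{10}$$
Then $\mathcal H_{\mathbb Q}=\mathcal M_{\mathbb Q}\oplus C_c^*$. We also have
$$\mathcal M=\operatorname{RHom}(\widetilde C_c,\widehat{\mathbb Z})\times_{\widetilde C_c^\flat}\mathcal M_{\mathbb Q},\qquad C_c^\vee=\operatorname{RHom}(C_c,\widehat{\mathbb Z})\times_{C_c^\sharp}C_c^*.$$
Since $\varepsilon t=0$ and $\varepsilon s=1$, we get natural maps $\mathcal M\to\mathcal H\to C_c^\vee$. The second is an isomorphism modulo $n$.

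By (9), the cone of the first is $\operatorname{RHom}(\Delta,\widehat{\mathbb Z})[1]\times_{\Delta^\flat[1]}C_c^*$. Here $\Delta^\flat=\Delta^\sharp$, and the map from $C_c^*$ is the canonical one because $\varepsilon s=1$. So this cone is
$$\Delta^\vee[1]\times_{\Delta^*[1]}C_c^*\simeq\operatorname{cone}(\Delta^\vee\to C^*)=\operatorname{RHom}_Y(\mathscr F,\mathscr X_Y)[1].\tag{11}$$
As $Ry$ is fully faithful, the extension $\mathcal H$ is representable.

**Definition 5.3.** $R\mathbb Z^c$ is the extension of $\mathscr X_Y$ by $\mathbb Z^c$ representing $\mathcal H[-1]$. Thus $R\Gamma_{W,c}(Y,\mathscr F)=\mathcal H^\vee$.

### 5.4. The Proof of Theorem B.

(a) Let $V\to X$ be connected, étale and totally imaginary, with a finite place in $S_V$. Such $V$ form a basis of the topology. For $\mathscr F=\mathbb Z_V$ we have $(C_c)_{\mathbb Q}=(\mathbb Q^{S_V}/\mathbb Q)[-1]$ and $\Delta=\bigoplus_{u|\infty}\mathbb Z$. By (11),
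$$R\Gamma(V,\mathscr X_X)=\ker\Big(X_{S_V}\otimes\mathbb Q\twoheadrightarrow\bigoplus_{u|\infty}\mathbb Q/\mathbb Z\Big)=\mathscr X(V).$$
The transition maps are dual to traces, so they are given by local degrees. Hence $\mathscr X_X=\mathscr X$. Since $\mathbb Z^c=\mathbb G_m[1]$, the complex $R\mathbb Z^c[-1]$ is an extension of the form (1).

To find its invariant $\kappa$, take $\mathscr F=i_{v*}\mathbb Z$. Then $H^0C_c^*=\mathbb Q$ and $H^0C_c^\flat=H^0C_c^\sharp=\mathbb A_f$. The trace identifies $H^1\mathcal M=H^3_v(X,\mathbb G_m)$ with $\mathbb A_f/\widehat{\mathbb Z}=\mathbb Q/\mathbb Z$ through the local invariant. By (10), the connecting map $H^0C_c^*\to H^1\mathcal M$ is the projection, up to sign. Now apply Prop. 4.1 and Theorem A.

(b) The map $\mathcal H\to C_c^\vee$ has an adjoint $C_c\to\mathcal H^\vee$. It is an isomorphism modulo $n$, because $\mathcal H/n\simeq C_c^\vee/n$ and $C_c/n$ has finite cohomology.

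(c) By (b), the cone is a complex of $\mathbb Q$-vector spaces. If $\mathcal H$ is perfect, then $(\mathcal H^\vee)_{\mathbb Q}=\mathcal M^*\oplus(C_c)_{\mathbb Q}$, and $C_c\to\mathcal H^\vee$ is rationally the inclusion of the second summand. So the cone is $\mathcal M^*$.

Up to sign, the connecting map sends $\varphi\in H^i\mathcal M^*$ to the Bockstein of its image in
$$H^i(\mathcal H^\vee\otimes^L\mathbb Q/\mathbb Z)=H^i(C_c\otimes^L\mathbb Q/\mathbb Z).$$
By construction, the Artin-Verdier pairing of this image with $m\in H^{-i}\mathcal M$ is $\varphi(m)\bmod\mathbb Z$.

(d) We claim that $\mathcal H$ is perfect if and only if $\mathcal M_{\mathbb Q}$ has finite total dimension and all the sequences
$$0\to H^i\mathcal M\otimes\mathbb A_f\to H^iC_c^\flat\to H^iC_c^\sharp\to0\tag{12}$$
are exact.

The completion of $\mathcal H$ is $\widehat{\mathcal H}=\operatorname{RHom}(C_c,\widehat{\mathbb Z})$. The map $\mathcal H\otimes\widehat{\mathbb Z}\to\widehat{\mathcal H}$ is always an isomorphism modulo $n$. By (10), it is a rational isomorphism exactly when the sequences (12) are exact. This proves necessity.

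Conversely, $\widehat{\mathcal H}$ is bounded, and each $H^i\widehat{\mathcal H}$ is a product of finitely generated $\mathbb Z_\ell$-modules. Under the stated conditions, there is a map $\widehat{\mathbb Z}^r\to H^i\widehat{\mathcal H}$ with torsion cokernel. This cokernel is a product of the same kind, so it is finite. Hence $H^i\mathcal H\otimes\widehat{\mathbb Z}$ is finitely generated over $\widehat{\mathbb Z}$. By faithful flatness $H^i\mathcal H$ is finitely generated, which proves the claim.

This criterion satisfies the hypotheses of Lemma 5.1. Indeed, (12) is a complex by Lemma 5.4. The kernels of $\varepsilon$ form long exact sequences by Theorem 5.1, so the five lemma gives two-out-of-three. Retracts are clear. The criterion does not involve $s$, and for $g_!\mathbb Z$ it depends only on $U$, by (h4), purity and the compatibility of trace maps [14].

It remains to show that, for regular connected projective $Z$ and $\mathscr F=\mathbb Z$, the complex $\mathcal H$ is perfect if and only if $\mathbf L(Z)$ holds. Here $H^i\mathcal M=H^{2e+1+i}(Z_{\text{ét}},\mathbb Z(e))$, and $C^*=\mathbb Q[0]$ by (h2).

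The complex $R\Gamma(Z,\mathscr X_Z)$ is the fibre of $\Delta^\vee\to\mathbb Q$. So it is bounded below and finitely generated in degrees $\le0$. If $\mathcal H$ is perfect, the defining triangle then gives $\mathbf L(Z)$.

Now assume $\mathbf L(Z)$. Since $\Delta^\flat=\Delta^\sharp$, the fibre of $C_c^\flat\to C_c^\sharp$ equals the fibre of
$$\widehat{\mathcal M}_{\mathbb Q}=C^\flat\to C^\sharp=\mathbb A_f[0].$$
The complex $C^\flat$ lies in degrees $\le0$, and this map is an isomorphism on $H^0$. So the kernel of $\varepsilon$ in (12) is $(H^i\widehat{\mathcal M})_{\mathbb Q}$ for $i<0$, and zero for $i\ge0$.

For $i<0$, both $H^i\mathcal M$ and $H^{i+1}\mathcal M$ are finitely generated, so $H^i\widehat{\mathcal M}=H^i\mathcal M\otimes\widehat{\mathbb Z}$. For $i\ge0$, the group $(H^i\mathcal M)_{\mathbb Q}$ is a higher Chow group of negative index, hence zero ([14], Prop. 2.1). So (12) is exact, and $\mathcal M_{\mathbb Q}$ has finite total dimension. □

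**Remark.** The construction of $R\mathbb Z^c$ involves the choice of a compactification and of the section $s$. Theorem B holds for every choice. For $Y=X$ the result is unique up to isomorphism, by Prop. 4.1. In higher dimension we claim neither uniqueness nor that $R\Gamma_{W,c}$ is the cohomology of a topos.
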